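# Electron lifetime near the topological transition: the role of Fermi-line curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a topological transition in a two-dimensional metal the spectrum is usually replaced by a hyperbolic one, which gives a decay rate linear in the energy $E$. We find the low-energy asymptotics of the second-order rate for a complete periodic band and show that the curvature of the Fermi lines changes the leading terms. The linear law is confined to momenta $k\lesssim E^{1/n}$, where $n=4$ for a centrosymmetric saddle and $n=3$ otherwise. We obtain the scaling function that connects it to the $E^{3/2}$ law. A quasiparticle placed at the saddle point cannot decay in the hyperbolic model. In a real band its width is linear in the distance to the transition, with a coefficient that does not depend on the magnitude of the curvature and can vanish on one side of the transition. Finally, the known logarithmic singularities of the self-energy acquire a factor $1-2/n$. In the $t$–$t'$ Hubbard model they are one half of the two-patch result.

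## I. Introduction

A two-dimensional metal undergoes a topological transition when the Fermi level crosses a saddle point of the band and the Fermi contour reconnects [1]. Uniaxial stress drives Sr$_2$RuO$_4$ through such a transition, and both the resistivity [2] and the photoemission linewidth [3] have been measured across it.

Pattnaik *et al.* [4] and Gopalan *et al.* [5] found that the golden-rule decay rate near the saddle is linear in energy. On the rest of the contour it scales as $E^{3/2}$ [5], through three channels identified by Hlubina and Rice [6]. Houghton, Mishchenko, and Raikh [7] obtained the estimate $1/\tau\sim E$ for the hyperbolic spectrum and suggested that the rate is strongly enhanced near its asymptotes. Kapustin *et al.* [8] computed the momentum dependence numerically for straight Fermi lines with a cutoff, and Currie *et al.* [9] did so for a realistic band.

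Off the mass shell, the self-energy at the saddle behaves as $\omega\ln\omega$, and its frequency derivative as $\ln^2\omega$ [10–12]. Feldman and Salmhofer [13] proved the latter law for the spectrum $k_xk_y$. These coefficients come from the quadratic expansion of the band with a fixed momentum cutoff.

In this paper we find the leading terms for a complete band, with control of the remainders. The Fermi lines stay effectively straight only up to $k\sim E^{1/n}$, and this energy-dependent cutoff has three consequences:

1. It fixes the size and the profile of the region with a linear rate, Eqs. (11)–(15).
2. It determines the whole leading term in the width of the saddle-point state, Eq. (17).
3. It changes the coefficients of the logarithms, Eqs. (20)–(22).

All results refer to zero temperature and to second order in the interaction. We set $\hbar=1$.

We take a real-analytic periodic band $\varepsilon(\mathbf k)$ whose contour $\varepsilon=0$ has the following properties.

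* It contains one critical point, a nondegenerate saddle, which we choose as $\mathbf k=0$.
* It has no straight segments.
* If three of its points have the same velocity and satisfy $\mathbf k_1+\mathbf k_2=\mathbf k_3$, all three are at the saddle. This holds whenever the velocity is one-to-one on the contour.

In linear coordinates $x,y$ along the asymptotes,

$$
\varepsilon=xy+\dots,\qquad \varepsilon(x,0)=c_1x^n+\dots,\qquad \varepsilon(0,y)=c_2y^n+\dots, \tag{1}
$$

where we assume $c_1c_2\ne0$ with a common $n\ge3$. Generically $n=3$, and $n=4$ if $\varepsilon(-\mathbf k)=\varepsilon(\mathbf k)$. The physical area element is $m\,dx\,dy$, with $m=|\det\nabla^2\varepsilon(0)|^{-1/2}$.

Let $\xi=\varepsilon-E_F$, $\mathbf k_3=\mathbf k_1+\mathbf k_2-\mathbf k$, and $F=\xi_1+\xi_2-\xi_3$. For $\omega>0$ the phase space for pair creation is

$$
W(\mathbf k,\omega)=\int dx_1dy_1dx_2dy_2\,\Theta(\xi_1)\Theta(\xi_2)\Theta(-\xi_3)\,\delta(\omega-F). \tag{2}
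$$

For a contact interaction $U$ between opposite spins,

$$
\operatorname{Im}\Sigma=-\pi\lambda W,\qquad \frac1\tau=2\pi\lambda\,W(\mathbf k,\xi_{\mathbf k}),\qquad \lambda=\frac{(mU)^2}{(2\pi)^4}. \tag{3}
$$

The results for holes follow by reversing the signs of $\varepsilon$ and $E_F$.

## II. Phase space of pair creation

Let $\omega=E\to0$ and $E_F=O(E)$, so that $|\varepsilon_i|\le CE$ in Eq. (2). We write $|\mathbf k|=\max(|x|,|y|)$. The positive constants $C,c,\gamma$ may change from line to line.

Denote by $W_{>R}$ the contribution of configurations with $\max_i|\mathbf k_i|>RE^{1/n}$. We show that, for $\mathbf k$ in a small fixed neighborhood of the saddle,

$$
W_{>R}\le CE\,R^{-\gamma}\qquad (R\ge1,\ \ RE^{1/n}\ge10|\mathbf k|), \tag{4}
$$

$$
W\le CE\,\bigl(E/|\mathbf k|^n\bigr)^\gamma\qquad(|\mathbf k|\ge E^{1/n}). \tag{5}
$$

Thus processes involving $k\gg E^{1/n}$ do not contribute to the linear rate. The idea that curvature reduces the phase space outside a scale-dependent neighborhood of the saddle, and the factorization (7) below, are taken from Ref. [13].

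### A. Volume estimate

We use the theorem of Carbery, Christ, and Wright [14]. If a smooth function on the unit cube obeys $|\partial^\beta h|\ge1$ for some multi-index $\beta\ne0$, then

$$
\operatorname{vol}\{|h|\le\eta\}\le C\eta^\gamma, \tag{6}
$$

with $C$ and $\gamma$ depending only on $\beta$ and the dimension. By a finite covering, Eq. (6) also holds uniformly over a compact family of analytic functions, none of which vanishes identically.

By the Morse lemma, near the saddle

$$
\varepsilon=u(x,y)\,[y-f_1(x)]\,[x-f_2(y)], \tag{7}
$$

with $u(0,0)=1$, $f_1\simeq-c_1x^{n-1}$, and $f_2\simeq-c_2y^{n-1}$. A point with $|\mathbf k_i|\sim\ell$ and $|\varepsilon_i|\le CE$ therefore lies within $CE/\ell$ of one of the two branches.

We first bound the volume $V$ of the set where all three $|\varepsilon_i|\le CE$. Order the momenta as $|\mathbf k_a|\ge|\mathbf k_b|\ge|\mathbf k_c|$ and fix a small radius $r$. Consider $\ell<|\mathbf k_b|\le2\ell$ with $\sqrt E\le\ell\le r$. Then $\mathbf k_a=\pm\mathbf k+O(\ell)$ and $|\mathbf k_a|\sim L\equiv\max(\ell,|\mathbf k|)$.

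Move $\mathbf k_a$ and $\mathbf k_b$ to the adjacent points $\mathbf p_a(s)$ and $\mathbf p_b(s')$ of their branches. The parameters $s,s'$ cover intervals of length $C\ell$. The momentum $\mathbf k_c$ moves by $O(E/\ell)$ in a region where $|\nabla\varepsilon|\le C\ell$, so its energy changes by $O(E)$. Hence

$$
V_\ell\le C\,\frac EL\,\frac E\ell\,\operatorname{area}\{|H|\le CE\},\qquad H(s,s')=\varepsilon(\pm\mathbf k\pm\mathbf p_a\pm\mathbf p_b). \tag{8}
$$

If the two branches differ, $|\partial_s\partial_{s'}H|\ge1/2$. By Eq. (6), the allowed fraction of the parameter square is at most $C(E/\ell^2)^\gamma$.

If both are the branch $y=f_1(x)$, apply Eq. (7) to $\mathbf k_c$. Its two brackets satisfy

$$
|\partial_{s'}[x_c-f_2(y_c)]|\ge\tfrac12,\qquad |\partial_s\partial_{s'}^{\,n-2}[y_c-f_1(x_c)]|=|f_1^{(n-1)}(x_c)|\ge c .
$$

Divide these brackets by $\ell$ and $\ell^{n-1}$, respectively. When $|H|\le CE$, one of the quotients is below $C(E/\ell^n)^{1/2}$, and Eq. (6) applies to each. The other branch is treated in the same way. In all cases,

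$$
V_\ell\le CE^2\,\frac\ell L\,\min\{1,(E/\ell^n)^\gamma\}. \tag{9}
$$

For $|\mathbf k|\ge E^{1/n}$ we also need the region $|\mathbf k_b|\le\sqrt E$. There $\mathbf k_b$ fills an area $CE$ and $\mathbf k_a$ an area $C\sqrt E\,E/|\mathbf k|$.

Finally, for $|\mathbf k_b|>r$ we use Eq. (8) with $\ell\sim L\sim1$ and two regular arcs of the contour. The function $H$ cannot vanish identically. Otherwise $\pm\mathbf p_a\pm\mathbf p_b$ would sweep zero area, and both arcs would be straight. This region therefore has $V\le CE^{2+\gamma}$.

### B. From the volume to the rate

Suppose that in some region $|\nabla F|\ge g_-$ and $|\nabla\xi_i|\le g_+$, with $g_-g_+\gg E$. Cover it by balls of radius $cg_-$. In each ball one partial derivative of $F$ exceeds $g_-/4$ in modulus. A line along that axis crosses the surface $F=E$ at most once, and $|\varepsilon_i|\le CE$ on a segment of length $E/g_+$ around the crossing. The region thus contributes

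$$
\Delta W\le C\,\frac{g_+}{g_-}\,\frac VE, \tag{10}
$$

where $V$ refers to a slightly enlarged region.

In terms of the velocities, $\nabla F=(\mathbf v_1-\mathbf v_3,\mathbf v_2-\mathbf v_3)$. Away from the saddle $g_\pm\sim1$, by the third assumption of Sec. I. Near it, $|\nabla F|\ge c\max(|\mathbf k_1-\mathbf k|,|\mathbf k_2-\mathbf k|)$. For $\max_i|\mathbf k_i|\sim\ell\ge10|\mathbf k|$ we then have $g_\pm\sim\ell$ and $|\mathbf k_b|\sim\ell$. Summing Eq. (9) over dyadic $\ell$ gives Eq. (4).

For Eq. (5), separate the forward region $|\mathbf k_2-\mathbf k|\le|\mathbf k_1-\mathbf k|=a\le\theta|\mathbf k|$ and its mirror image, with $\theta\le1/2$. There $|\nabla_{\mathbf k_2}F|\ge ca$, so the $\mathbf k_2$ integral is bounded by a constant. The allowed area of $\mathbf k_1$ is at most $C\theta E$.

Outside the forward region $g_+/g_-\le C/\theta$, and the total volume is at most $CE^2(E/|\mathbf k|^n)^\gamma$ by Sec. II A. Choosing $\theta=\frac12(E/|\mathbf k|^n)^{\gamma/2}$ gives Eq. (5).

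### C. Small changes of the spectrum

After rescaling we shall meet the model spectrum $XY+\zeta X^n$, with $\omega=1$ and external momentum $(X_0,Y_0)$. Restrict Eq. (2) to a bounded region defined by bounds on $|X_i|$ and $|Y_i|$. We claim that changing the $\xi_i$ and their first derivatives by $O(\eta)$ changes $W$ by $O(\eta^\gamma)$.

The model velocity $(Y+n\zeta X^{n-1},X)$ is one-to-one. Hence $\nabla F=0$ only if the three momenta coincide, and the Pauli conditions then force $F=0$. The surface $F=1$ is therefore regular near the allowed region, and both the surface and its weight change by $O(\eta)$.

A step function can switch only where its argument is $O(\eta)$. Since $F$ is linear in $Y_1$ and $Y_2$, with coefficients $X_0-X_2$ and $X_0-X_1$, we may parametrize the surface by $X_1,X_2,Y_2$, up to a set of measure zero. Each of $\xi_i$, $X_i$, and $Y_i$ is then a nonconstant rational function. Equation (6) proves the claim.

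## III. Electron lifetime

Consider an electron with momentum $(x,y)\to0$ and energy $E=\xi_{\mathbf k}$. Let $|x|\ge|y|$; the opposite case is symmetric. Define

$$
z=c_1x^n/E,\qquad w=E_F/E .
$$

If $E\to0$ and $(z,w)$ tends to a finite limit other than $(0,-1)$, then

$$
\frac1\tau=\frac{(mU)^2}{8\pi^3}\,E\,\bigl[\Phi_n(z,w)+o(1)\bigr], \tag{11}
$$

$$
\Phi_n(z,w)=\int\frac{dX_1dX_2}{|X_1X_2X_3|}\;T\bigl(1+zD_n-wD_0\bigr). \tag{12}
$$

Here $X_3=X_1+X_2-1$ and $D_p=X_1^{p-1}+X_2^{p-1}-X_3^{p-1}-1$. The graph of $T$ is the triangle of area $1/2$ whose vertices have abscissas $1/X_1$, $1/X_2$, $1/X_3$, and $T=0$ outside its base.

At the transition, $E_F=0$, the rate has a plateau for $|\mathbf k|\ll E^{1/n}$:

$$
\Phi_n(0,0)=8,\qquad \frac1\tau\simeq\frac{(mU)^2}{\pi^3}\,E. \tag{13}
$$

Beyond the plateau, for $n=3$ or $4$ and $|z|\to\infty$,

$$
\Phi_n(z,0)\simeq\frac{A_n}{\sqrt{(n-1)|z|}},\qquad\text{so that}\qquad \frac1\tau\propto\frac{E^{3/2}}{|x|^{n/2}}, \tag{14}
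$$

$$
A_3=\frac{32}3,\qquad A_4=\frac{32}3+\frac{4\sqrt2}{3}\times\begin{cases}\pi,&z>0,\\ 4\ln(1+\sqrt2),&z<0.\end{cases} \tag{15}
$$

The number in Eq. (13) belongs to the hyperbolic model of Refs. [4,5], and we claim no priority for it. What is new is its range of validity in a real band and the crossover.

At fixed energy the plateau has no angular dependence, because the boost $x\to bx$, $y\to y/b$ preserves $xy$. The enhancement near the asymptotes suggested in Ref. [7] is therefore absent. By Eq. (5), the rate is in fact suppressed far along these directions.

### A. Derivation

By Eq. (4), we may keep only $|\mathbf k_i|\le RE^{1/n}$. In this box $\varepsilon=xy[1+o(1)]+O(R^nE)$, so $|x_iy_i|\le C_RE$.

Set $x_i=xX_i$ and $y_i=EY_i/x$. The condition on $(z,w)$ implies $|x|\ge c\sqrt E$. On bounded sets, $\varepsilon/E$ then tends to $XY+zX^n$ together with its derivatives. The external momentum tends to $(1,Y_0)$ with $Y_0=1+w-z$.

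We next show that large $Y_i$ do not matter. Let $h<\max|Y_i|\le2h$ with $h$ large. Two particles then have $|Y|>h/3$, and hence $|X|\le C_R/h$. The third has $X$ close to $\pm1$.

Throughout the box $\partial_Y(\varepsilon/E)=X[1+o(1)]+o(1)$. We may therefore integrate the $\delta$-function over the $Y$ of the third particle, with a Jacobian close to one. The three remaining variables fill a volume $C_Rh^{-2}h$. Thus $\max|Y_i|>h$ contributes at most $C_R/h$ to $W/E$.

If the limit of $z$ is nonzero, the $X_i$ are bounded in the box. If it is zero, then $Y_0\ne0$ and $\partial_X(\varepsilon/E)=Y[1+o(1)]+o(1)$, so the same argument disposes of large $X_i$.

Section II C applies to the bounded region that remains. Taking $E\to0$, then $h\to\infty$, then $R\to\infty$, we find that $W/E$ converges to the phase space of the model, which is finite.

To evaluate it, replace the $Y_i$ by the excitation energies $e_i=|\xi_i|/E$. The Jacobian is $1/|X_1X_2X_3|$, and the two remaining conservation laws read

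$$
e_1+e_2+e_3=1,\qquad \sum_i e_i/X_i=1+zD_n-wD_0 .
$$

The integral over $e_i>0$ is the density of a linear function on a triangle of area $1/2$. This density is $T$, which proves Eqs. (11) and (12).

### B. Plateau

For $z=w=0$ write the final momenta as $(1,1)+\mathbf a$, $(1,1)+\mathbf b$, and $(1,1)+\mathbf a+\mathbf b$. Energy conservation gives $a_Xb_Y+a_Yb_X=0$. Hence $\mathbf b=\beta(a_X,-a_Y)$, with measure $d^2a\,d\beta$.

The symmetries $\mathbf a\leftrightarrow\mathbf b$ and $X\leftrightarrow Y$ reduce the range to $0<\beta<1$, with a factor 4. The Pauli conditions are

$$
(1+a_X)(1+a_Y)>0,\quad(1+\beta a_X)(1-\beta a_Y)>0,\quad[1+(1+\beta)a_X][1+(1-\beta)a_Y]<0 .
$$

They select the two rectangles

$$
\Bigl(-1,-\tfrac1{1+\beta}\Bigr)\times\Bigl(-1,\tfrac1\beta\Bigr)\quad\text{and}\quad\Bigl(-\tfrac1\beta,-1\Bigr)\times\Bigl(-\tfrac1{1-\beta},-1\Bigr).
$$

Each has unit area, so $\Phi_n(0,0)=8$.

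### C. Tail

For $w=0$ the integrand of Eq. (12) vanishes unless $|zD_n|\le\max_i|X_i^{-1}-1|$. It is at most $1/\rho$, where $\rho$ is the maximum of $|X_i||X_j-X_l|$ over permutations of the indices. We also have

$$
D_3=-2(X_1-1)(X_2-1),\qquad D_4=-3(X_1-1)(X_2-1)(X_1+X_2).
$$

At large $|z|$ the support shrinks to strips of width $O(1/|z|)$ around the lines $X_i=0$ and $D_n=0$. The function $\rho$ grows quadratically at infinity. It vanishes, linearly, only at $(1,1,1)$ and at the points where two $X_i$ are zero.

The strips and their crossings therefore give $O(|z|^{-1}\ln|z|)$, except near the points where $D_n$ and two $X_i$ vanish together. These points are $(X_1,X_2,X_3)=(1,0,0)$, $(0,1,0)$, and, for $n=4$, $(0,0,-1)$. They are the forward, exchange, and Cooper channels of Ref. [6].

Near each of them, measure the two small $X_i$ in units of $|z|^{-1/2}$. In a dyadic annulus of large radius $\varrho$ the support then has area $O(1)$, and the weight is $O(1/\varrho)$. Dominated convergence applies.

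In the limit, the fast particle moves along the tangent to the contour, whose slope is $-\kappa$ with $\kappa=(n-1)z$. The two slow particles have the spectrum $XY$. They carry an energy $\nu\in(0,1)$ and a momentum $\mathbf q$ with $B\equiv q_Xq_Y=-\kappa q_X^2$. The phase spaces of a slow electron–hole pair [5] and of a slow electron pair are

$$
P_{eh}=2\min(1,\nu/|B|),\qquad P_{ee}=\bigl|\ln|2\nu/B-1|\bigr|. \tag{16}
$$

To verify these formulas, boost to $\mathbf q=(1,B)$.

* For $P_{eh}$, the two energies on the mass shell are $p_X(\nu-B-Bp_X)$ and $(p_X+1)(\nu-Bp_X)$. The allowed length in $p_X$ is the difference of their root spacings, $|1\pm\nu/B|$.
* For $P_{ee}$, the momenta $\mathbf q/2\pm\mathbf p$ obey $p_Xp_Y=(2\nu-B)/4$. Both energies are positive for $|p_X|$ between $1/2$ and $|2\nu/B-1|/2$, and the weight is $dp_X/(2|p_X|)$.

Integrating $P_{eh}$ over $q_X$ and $\nu$ gives $16/(3\sqrt{|\kappa|})$ for each of the first two channels. The Cooper channel gives

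$$
\frac23\sqrt{\frac2{|\kappa|}}\int_{-\infty}^\infty du\,\bigl|\ln|1+u^{-2}\operatorname{sgn}\kappa|\bigr| .
$$

The last integral equals $2\pi$ for $\kappa>0$ and $8\ln(1+\sqrt2)$ for $\kappa<0$. This proves Eqs. (14) and (15).

## IV. Lifetime at the saddle point

The state $\mathbf k=0$ belongs to the case excluded from Eq. (11). It is an electron for $E_F<0$ and a hole for $E_F>0$. As $E_F\to0$, its decay rate is

$$
\frac1{\tau_0}=\frac{(mU)^2}{8\pi^2}\,|E_F|\left[(4-\pi)\frac\sigma n+o(1)\right]. \tag{17}
$$

Here $\sigma$ is the number of half-asymptotes, out of four, along which $\varepsilon$ near the saddle has the sign opposite to that of $E_F$.

For the purely hyperbolic spectrum this rate is zero. Equation (17) is thus entirely due to curvature, although it does not contain $|c_1|$ or $|c_2|$.

For $n=3$, we have $\sigma=2$ on both sides of the transition. For $n=4$ with $c_1c_2>0$, we have $\sigma=4$ on one side and $\sigma=0$ on the other.

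As an example, take the rectangular lattice, $\varepsilon=4t_x\sin^2(k_x/2)-4t_y\sin^2(k_y/2)$ with $t_x>t_y>0$. Its velocity is one-to-one on the contour. On the asymptotes, $\varepsilon\simeq(t_xk_x^2)^2(t_y^{-1}-t_x^{-1})/12>0$. The width is therefore linear in $|E_F|$ on the side where the Fermi contour is closed, and it is $o(|E_F|)$ on the open side.

### A. Derivation

We first set up a decomposition for $\mathbf k=0$, $\omega=E$, and any fixed $E_F/E$. It will also be used in Sec. V.

Divide the configurations into a core, $\max|\mathbf k_i|\le C_0\sqrt E$, and dyadic shells, $\ell<\max|\mathbf k_i|\le2\ell$. By Eq. (4) we need only $\ell\le RE^{1/n}$.

Suppose the maximum is attained by an $x$ component. Then two of the $|x_i|$ exceed $\ell/2$. Equation (7) and momentum conservation give $|y_i|\le C(E/\ell+\ell^{n-1})$ for all three particles. For large $C_0$, each shell therefore splits into disjoint $x$ and $y$ parts.

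In the $x$ part put $x=\ell X$ and $y=EY/\ell$. The region becomes bounded, and

$$
\varepsilon/E=XY+\zeta X^n+O(E^{1/n}),\qquad\zeta=c_1\ell^n/E, \tag{18}
$$

together with first derivatives. The $y$ part is analogous, with $c_2$ in place of $c_1$.

By Sec. II C, a part with $\ell\le E^{1/n}$ contributes $W_0+O[(\ell^n/E+E^{1/n})^\gamma]$ to $W/E$, where $W_0$ is its value for the spectrum $XY$. The errors of all shells with $\ell\le E^{1/n}/R$ add up to $O(R^{-\gamma})+o(1)$.

For the model spectrum write $X_1=\alpha X_3$ and $X_2=(1-\alpha)X_3$, and use $\epsilon_i=\varepsilon_i/E$ in place of $Y_i$. The condition $Y_1+Y_2=Y_3$ becomes a $\delta$-function, and

$$
\frac WE=\int d\epsilon_1d\epsilon_2\int\frac{dX_3}{|X_3|}\int d\alpha\;\delta\bigl(G-\zeta X_3^n\,d\bigr). \tag{19}
$$

Here $\epsilon_3$ is fixed by energy conservation, and

$$
G=\epsilon_1(1-\alpha)+\epsilon_2\alpha-\epsilon_3\alpha(1-\alpha),\qquad d=\alpha(1-\alpha)\bigl[\alpha^{n-1}+(1-\alpha)^{n-1}-1\bigr].
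$$

Now let $E_F=-E$, which puts the saddle state on the mass shell. Then $\epsilon_3=\epsilon_1+\epsilon_2$. The Pauli conditions are $\epsilon_{1,2}>-1$ and $\epsilon_1+\epsilon_2<-1$, so both $\epsilon_1$ and $\epsilon_2$ are negative. Consequently

$$
G=\epsilon_1(1-\alpha)^2+\epsilon_2\alpha^2<0 .
$$

For $\zeta=0$ the $\delta$-function never contributes: the decay is kinematically forbidden. Thus $W_0=0$, and by Sec. II C the core gives $o(E)$.

Only the range $E^{1/n}/R<\max|\mathbf k_i|\le RE^{1/n}$ remains. Rescale it with $\ell=E^{1/n}$, and take $E\to0$ and then $R\to\infty$. The $x$ part converges to the unrestricted integral (19) with $\zeta=c_1$.

The integral over $X_3$ equals $\sigma_1/(n|G|)$, where $\sigma_1$ is the number of real roots of $c_1X_3^nd=G$. For odd $n$ there is one root. For even $n$ we have $d<0$ except at $\alpha=0,1$, so there are two roots if $c_1>0$ and none if $c_1<0$. In each case $\sigma_1$ counts the $x$ half-axes with $\varepsilon>0$.

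The remaining integrals are elementary:

$$
\int\frac{d\alpha}{|G|}=\frac\pi{\sqrt{\epsilon_1\epsilon_2}},\qquad \int\frac{d\epsilon_1d\epsilon_2}{\sqrt{\epsilon_1\epsilon_2}}=4-\pi .
$$

The second follows from the substitution $\epsilon_i=-u_i^2$, which turns the domain into a unit square with a quarter disc removed. Adding the $y$ part gives $W/E\to\pi(4-\pi)\sigma/n$, which is Eq. (17).

## V. Spectrum renormalization

At the transition, $E_F=0$, the self-energy at the saddle obeys

$$
\operatorname{Im}\Sigma(0,\omega)=-4\pi\ln2\,\Bigl(1-\frac2n\Bigr)\lambda\,|\omega|\ln\frac1{|\omega|}+O(\omega). \tag{20}
$$

On the Matsubara axis,

$$
-\partial_\nu\operatorname{Im}\Sigma(0,i\nu)=4\ln2\,\Bigl(1-\frac2n\Bigr)\lambda\ln^2\nu+O(|\ln\nu|). \tag{21}
$$

Equation (21) is the second-order correction to the inverse quasiparticle weight. The hyperbolic model corresponds to $n=\infty$. Its coefficient is correct for straight Fermi lines, but it is too large by a factor of 2 for $n=4$ and by a factor of 3 for $n=3$.

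### A. Derivation

Use the shells of Sec. IV A with $E_F=0$ and $R=1$. The core, the region beyond $E^{1/n}$, and the sum of the shell errors each contribute $O(E)$.

In Eq. (19) we now have $\epsilon_3=\epsilon_1+\epsilon_2-1$, with $\epsilon_{1,2}>0$ and $\epsilon_1+\epsilon_2<1$. The discriminant of the quadratic polynomial $G(\alpha)$ is $1-4\epsilon_1\epsilon_2$. Over one shell, $\int dX_3/|X_3|=2\ln2$. Hence

$$
W_0=2\ln2\int\frac{2\,d\epsilon_1d\epsilon_2}{\sqrt{1-4\epsilon_1\epsilon_2}}=4\ln2\int_0^1 d\epsilon_1\,\frac{1-|1-2\epsilon_1|}{2\epsilon_1}=4\ln^22 .
$$

Between $E^{1/2}$ and $E^{1/n}$, the two branches together contain $(1-2/n)\log_2(1/E)+O(1)$ such parts. This gives Eq. (20) for $\omega>0$. The same argument for holes covers $\omega<0$.

The spectral representation gives

$$
-\partial_\nu\operatorname{Im}\Sigma(0,i\nu)=\lambda\int d\omega\,W\,\frac{\omega^2-\nu^2}{(\omega^2+\nu^2)^2}.
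$$

Replacing the kernel by $\Theta(|\omega|-\nu)/\omega^2$ costs $O(|\ln\nu|)$. Equation (21) follows.

### B. Hubbard model

Equations (20) and (21) also hold for the square lattice,

$$
\varepsilon=-2t(\cos k_x+\cos k_y)+4t'(1+\cos k_x\cos k_y),\qquad 0<|t'|<t/2,
$$

although its contour contains two saddles. Here $n=4$ and $m=1/(2\sqrt{t^2-4t'^2})$, so that

$$
\operatorname{Im}\Sigma(\mathbf k_{\rm saddle},\omega)=-\frac{U^2\ln2}{32\pi^3(t^2-4t'^2)}\,|\omega|\ln\frac1{|\omega|}+O(\omega). \tag{22}
$$

This is one half of the two-patch result, Eq. (9) of Ref. [12].

To prove it, write $\mathbf k=(\pi+p,q)$. The contour is $\tan(q/2)=\pm b\tan(p/2)$, with $b^2=(t-2t')/(t+2t')\ne1$. Its slope is $\pm b(1+a)/(1+b^2a)$, where $a=\tan^2(p/2)$, and is strictly monotonic in $a$. Hence $n=4$ and there are no straight segments. Away from the saddles, the two points with a given slope have opposite velocities, so the velocity is one-to-one there.

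If two final momenta lie near saddles, so does the third. The only configurations not covered by Sec. II therefore have two final momenta near the second saddle and one near the first.

Measure each momentum from its own saddle. In a shell of size $\ell$, the two largest momenta are both of order $\ell$. One of them, say $\mathbf k_a$, belongs to a different saddle than $\mathbf k_c$. The two saddles have different asymptotes, so $|\partial_s^2H|\ge c$ in Eq. (8). This gives $V_\ell\le CE^2(E/\ell^2)^\gamma$.

Let $h_1$ and $h_2$ be the Hessians at the first and second saddles. They are diagonal, with corresponding entries of opposite sign. The Hessian determinant of $F$ is $(\det h_2)^2$ or $\det h_2\det(h_2-2h_1)$, and both are nonzero.

Therefore $|\nabla F|\ge c\ell$, and Eq. (10) applies. These shells sum to $O(E)$. The core is also $O(E)$, since after rescaling it is a bounded region in which the surface $F=E$ is regular. This proves Eq. (22).

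## VI. Concluding remarks

(*i*) The factor $1-2/n$ has a simple origin. The patch calculation gives $\ln(\Lambda^2/\omega)$, and the cutoff $\Lambda$ is normally treated as a constant that affects only subleading terms. Curvature sets $\Lambda\sim\omega^{1/n}$, which changes the leading one.

(*ii*) Our statements concern the coefficient of $U^2$. Higher orders contain powers of $mU\ln^2E$ from the Cooper channel [8,10,15], which we have not summed. Equation (21) supplies the corrected two-loop input for such a summation.

(*iii*) For a single saddle, the results extend to any bounded interaction $V(\mathbf q)$ that is Lipschitz at $\mathbf q=0$, with $U=V(0)$. Indeed, by Eq. (4), only momenta of order $E^{1/n}$ or smaller matter. This includes the statically screened Coulomb interaction with a fixed screening radius.

(*iv*) Equation (17) could be tested by following the width of the saddle-point peak in photoemission as strain moves it through the Fermi level, with $T\ll|E_F|$. The results are asymptotic, and we have not determined how small the energy must be in a particular material. Reference [9] finds that subleading terms are sizable in present experiments on Sr$_2$RuO$_4$.
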